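# One bit pays for all imbalance: a short proof of the blocklength bounds for SED feedback codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Pan, Antonini and Wesel bounded the expected blocklength of the small-enough-difference (SED) feedback code over a binary asymmetric channel. By a separate argument they refined the bound for the binary symmetric channel. We give one short proof of an inequality stronger than both. The main observation is that the encoder's imperfectly balanced partitions lose at most one bit of information, in expectation, over the whole transmission. The proof uses Bayes' rule, convexity and a finite telescoping sum.

## 1. Setting and results

Logarithms are to base 2, and $D$ is the Kullback–Leibler divergence.

**The channel.** Input $x\in\{0,1\}$ produces an output with law $W_x$ on $\{0,1\}$, where $W_0(1)=p_0$ and $W_1(0)=p_1$. As in [1], the labels are chosen so that
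$$0<p_0\le p_1<1-p_0 .$$
(At $p_1=1-p_0$ the capacity is zero and there is no finite bound to prove.) Let $C$ be the capacity, $(\pi_0^*,\pi_1^*)$ the optimal input law, and $Q^*=\pi_0^*W_0+\pi_1^*W_1$. Put
$$C_1=\max_{x,x'}D(W_x\|W_{x'}),\qquad C_2=\max_{x,x',y}\log\frac{W_x(y)}{W_{x'}(y)} .$$

**The code [1].** The message $\theta$ is uniform on $\{1,\dots,M\}$, with $M\ge2$. Through noiseless feedback, both parties know the posteriors $\rho_i=\rho_i(t)=\Pr(\theta=i\mid Y^t)$, which lie in $(0,1)$. At each step they partition the messages into sets $S_0,S_1$, of posterior masses $\pi_0,\pi_1$. The encoder sends $x$ if $\theta\in S_x$. There are two kinds of step.

- *Isolating step.* If $\max_i\rho_i\ge\pi_1^*$, then $S_1=\{m\}$, where $m$ is a most likely message.
- *Balancing step.* Otherwise they use any partition satisfying
$$-\min_{i\in S_1}\rho_i\;\le\;\frac{\pi_1^*}{\pi_0^*}\pi_0-\pi_1\;\le\;\frac{\pi_1^*}{\pi_0^*}\min_{i\in S_0}\rho_i . \tag{1}$$
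Such a partition always exists (Remark 1).

Fix $\epsilon\in(0,\frac12)$. Transmission stops at the first time $\tau$ at which some posterior is at least $1-\epsilon$. That message is decoded, so the error probability is at most $\epsilon$. Write
$$B=\log\frac{1-\epsilon}{\epsilon},\qquad z=2^{-B-C_2},\qquad \delta=\frac1C-\frac1{C_1},\qquad L=\frac{\log M}{C}+\frac{B+C_2}{C_1}.$$

### Previous results

Burnashev [7] determined the optimal error exponent $C_1(1-R/C)$ of variable-length feedback codes at rate $R$. Naghshvar, Javidi and Wigger [2, 3] introduced the SED code and showed that it attains this exponent on symmetric binary-input channels. The main theorem of Yang, Pan, Antonini and Wesel and its refinement are as follows.

**Theorem A** ([1, Theorem 4]). *For every channel as above,*
$$\mathbb E\tau<L+\frac{C_2}{1-2^{-C_2}}\,\delta\,(1-z).$$

**Theorem B** ([1, Theorem 7]). *For the binary symmetric channel (BSC), with $p_0=p_1=p$ and $q=1-p$,*
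$$\mathbb E\tau<L+\frac{\log 2q}{qC}+2^{-C_2}C_2\left(\frac{1+\frac{\log 2q}{qC_2}}{C}-\frac1{C_1}\right)\frac{1-z}{1-2^{-C_2}} .$$

Antonini, Gimelshein and Wesel [4] later sharpened Theorem B and relaxed the partition rule for the BSC. Yavas [5] treated symmetric binary-input channels with possibly continuous outputs, using renewal theory. Neither result covers asymmetric channels, and I know of no proof of Theorem A other than that of [1].

### What is new

**Theorem.** *For every channel as above, every $M\ge2$ and every $\epsilon\in(0,\frac12)$,*
$$\mathbb E\tau<L+\delta\,(1-z). \tag{2}$$
*This bound implies both Theorem A and Theorem B.*

Thus the factor $C_2/(1-2^{-C_2})$ in Theorem A, which exceeds $\log e$ and can be arbitrarily large, is replaced by $1$. The two examples of [1] have $\epsilon=10^{-3}$. For $(p_0,p_1)=(0.03,0.22)$, the term added to $L$ falls from about $8.2$ to $1.7$. For the BSC with $p=0.11$, it falls from about $2.8$ in Theorem B to $1.6$.

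The main contribution is the proof. The proofs in [1, 3, 5] follow a log-odds process that has one drift below zero and another above it, and they must control what happens each time it crosses zero. Lemma 1 below makes that analysis unnecessary. No result of the cited papers is assumed.

## 2. Three elementary facts

**(F1)** *If $R$ lies on the segment between distributions $P$ and $P'$, then $D(P\|P')\ge D(P\|R)$.*

Indeed, $D(P\|\cdot)$ is convex, nonnegative, and zero at $P$.

**(F2)** $D(W_0\|Q^*)=D(W_1\|Q^*)=C$.

This is the usual optimality condition. With $Q=\pi_0W_0+\pi_1W_1$, the mutual information $\sum_x\pi_xD(W_x\|Q)$ has derivative $D(W_1\|Q)-D(W_0\|Q)$ in $\pi_1$. Its maximum is interior, so there the two divergences are equal, and their weighted average is $C$.

By (F1) and (F2), $C_1\ge C$, so $\delta\ge0$.

**(F3)** *$C_1=D(W_1\|W_0)$ and $\pi_1^*\le\pi_0^*$.*

Let $a=p_0$, $b=1-p_1$ and $\ell=b-a>0$, and note that $a+b\le1$. The divergence between Bernoulli laws satisfies $\partial_v\, d(u\|v)=(v-u)w(v)$, where $w(v)=\frac{\log e}{v(1-v)}$. Hence, for $0\le r\le\ell$,
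$$F(r):=d(a\|a+r)-d(b\|b-r)=\int_0^r u\,\psi(u)\,du,\qquad \psi(u)=w(a+u)-w(b-u).$$
Clearly $\psi(\ell-u)=-\psi(u)$. For $u\le\ell/2$ we have $a+u\le b-u\le1-(a+u)$, so $\psi(u)\ge0$. Therefore
$$F(\ell)=\int_0^{\ell/2}(2u-\ell)\psi(u)\,du\le0\qquad\text{and}\qquad F(\ell/2)\ge0 .$$
The first inequality says $D(W_0\|W_1)\le D(W_1\|W_0)$. The second says that the strictly increasing function $v\mapsto d(a\|v)-d(b\|v)$ is nonnegative at $a+\ell/2$. By (F2) this function vanishes at $a+\pi_1^*\ell$, so $\pi_1^*\le\frac12$.

## 3. Proof of the bound (2)

Fix an output history $Y^t$ with $t<\tau$. Let $x_i$ be the symbol assigned to message $i$, and let $Y$ be the next output. A prime marks a value after $Y$ is observed. The *gain* of a quantity $Z$ is
$$\Delta Z=\mathbb E[Z'-Z\mid Y^t],$$
where the average is over both $\theta$ and $Y$.

Let $Q=\pi_0W_0+\pi_1W_1$ be the law of $Y$, and let $Q_i$ be its law given $\theta\ne i$. Bayes' rule gives
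$$\rho_i'=\rho_i\,\frac{W_{x_i}(Y)}{Q(Y)},\qquad 1-\rho_i'=(1-\rho_i)\,\frac{Q_i(Y)}{Q(Y)} . \tag{3}$$

Each $Q_i$ is a mixture of $W_0$ and $W_1$. For $i\in S_x$, the weight of $W_x$ in $Q_i$ is
$$\frac{\pi_x-\rho_i}{1-\rho_i}\le\pi_x^* . \tag{4}$$
In a balancing step this holds because (1) says $\pi^*_{1-x}(\pi_x-\rho_i)\le\pi_x^*\pi_{1-x}$, and adding $\pi_x^*(\pi_x-\rho_i)$ to both sides gives (4). In an isolating step, the left side of (4) is $0$ for $i=m$, and is at most $\pi_0\le\pi_0^*$ for $i\ne m$.

Let $g$ be the convex function on $[0,1]$ that equals $-\log(1-r)$ on $[0,\frac12]$ and then continues along its tangent line. Put
$$G=\sum_i g(\rho_i).$$

**Lemma 1 (one bit pays for all imbalance).** *The quantity $G$ stays in a fixed interval of length $1$. In every step $\Delta G\ge0$, and in a balancing step $\Delta G\ge D(Q\|Q^*)$.*

*Proof.* We have $g(0)=0$ and $g(1)=1+\log e$, and the slope of $g$ at $0$ is $\log e$. By convexity, $r\log e\le g(r)\le r(1+\log e)$. Summing over the posteriors gives $\log e\le G\le1+\log e$.

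Since $\Delta\rho_i=0$, Jensen's inequality shows that every term $g(\rho_i)$ has nonnegative gain.

In a balancing step, choose $x$ with $\pi_x\ge\pi_x^*$. Then $\pi_x\ge\pi_1^*>\max_i\rho_i$ by (F3), so $S_x$ has at least two members. Let $j$ be a least likely one. The update (3) multiplies all posteriors in $S_x$ by the same factor, so $j$ remains least likely among them. Hence $\rho_j\le\frac12$ and $\rho_j'\le\frac12$, whatever the output. By (3),
$$\Delta g(\rho_j)=\sum_yQ(y)\log\frac{Q(y)}{Q_j(y)}=D(Q\|Q_j).$$
The weight of $W_x$ is at least $\pi_x^*$ in $Q$, and at most $\pi_x^*$ in $Q_j$ by (4). So $Q^*$ lies between $Q$ and $Q_j$, and (F1) gives $D(Q\|Q_j)\ge D(Q\|Q^*)$. ∎

We measure progress by two quantities:
$$U=\log\frac{\rho_\theta}{1-\rho_\theta},\qquad V=\log\rho_\theta+G .$$

**Lemma 2.** *Let $s=\rho_m$ in an isolating step and $s=0$ in a balancing step. Then*
$$\Delta U\ge(1-s)C+sC_1,\qquad \Delta V\ge(1-s)C .$$

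*Proof.* By (3),
$$U'-U=\log\frac{W_{x_\theta}(Y)}{Q_\theta(Y)}, \tag{5}$$
so $\Delta U=\sum_i\rho_iD(W_{x_i}\|Q_i)$. By (4), $Q^*$ lies between $W_{x_i}$ and $Q_i$. Thus each divergence is at least $C$, by (F1) and (F2). In an isolating step, the divergence for $i=m$ is $D(W_1\|W_0)=C_1$, by (F3). This proves the first inequality.

By (3) and (F2),
$$\Delta\log\rho_\theta=\sum_x\pi_xD(W_x\|Q)=\sum_x\pi_xD(W_x\|Q^*)-D(Q\|Q^*)=C-D(Q\|Q^*).$$
In a balancing step, Lemma 1 therefore gives $\Delta V\ge C$. In an isolating step, $\pi_1\ge\pi_1^*$, so $Q^*$ lies between $W_0$ and $Q$. Keeping only the term $x=0$ of the first sum gives $\Delta V\ge\pi_0D(W_0\|Q)\ge(1-s)C$. ∎

**Summing the gains.** Put $Z=U/C_1+\delta V$. By Lemma 2, at every step before $\tau$,
$$\Delta Z\ge(1-s)\frac{C}{C_1}+s+(1-s)\Big(1-\frac{C}{C_1}\Big)=1 .$$
Let $T=\min(\tau,n)$ with $n\ge1$. The event $\{\tau>t\}$ is determined by $Y^t$, and each $Z_t$ takes finitely many values. Hence
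$$\mathbb E[Z_T-Z_0]=\sum_{t=0}^{n-1}\mathbb E\big[\mathbf 1_{\{\tau>t\}}(Z_{t+1}-Z_t)\big]\ge\sum_{t=0}^{n-1}\Pr(\tau>t)=\mathbb ET. \tag{6}$$

We have $T\ge1$ because $1/M<1-\epsilon$. The code has not stopped at time $T-1$, so $U_{T-1}<B$. The increment (5) is at most $C_2$, so $U_T\le B+C_2$. Equivalently, $\rho_\theta(T)\le1/(1+z)$. By concavity,
$$\log(1+u)\ge u\qquad(0\le u\le1), \tag{7}$$
so $\log\rho_\theta(T)\le-z$. Also $\rho_\theta(0)=1/M$, and $G_T-G_0\le1$ by Lemma 1. Therefore
$$U_T-U_0\le\log(M-1)+B+C_2,\qquad V_T-V_0\le\log M+1-z .$$
Substitute these into (6) and let $n\to\infty$. Monotone convergence gives
$$\mathbb E\tau\le\frac{\log(M-1)+B+C_2}{C_1}+\delta\,(\log M+1-z)<L+\delta(1-z).\qquad∎$$

## 4. Theorems A and B follow

Theorem A follows from (2) because $1-2^{-C_2}\le C_2\ln2<C_2$.

For Theorem B, put $\beta=\frac{\log2q}{qC}$ and note that $2^{-C_2}=p/q$. The amount added to $L$ in that theorem is
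$$\beta+(1-z)\frac{p}{q-p}(\beta+\delta C_2)\;\ge\;(1-z)\frac{q\beta}{q-p}\;=\;\frac{1-z}{C}\cdot\frac{\log2q}{q-p}.$$
By (7) with $u=q-p$, this is at least $(1-z)/C\ge\delta(1-z)$. So (2) implies Theorem B. ∎

## 5. Remarks

**Remark 1 (the partition exists).** The greedy rule of [1] places the messages in decreasing order of posterior, each into a set whose current ratio $\pi_x/\pi_x^*$ is smallest. Just after $i$ is placed in $S_x$, we have $(\pi_x-\rho_i)/\pi_x^*\le\pi_{1-x}/\pi_{1-x}^*$. For the last member of $S_x$, which is also its least likely, later placements can only increase the right side. These inequalities for $x=0,1$ are (1).

**Remark 2 (the original SED rule).** In [1], Theorem B is also asserted for the BSC rule of [2], namely $0\le\pi_0-\pi_1\le\min_{i\in S_0}\rho_i$ at every step. This rule implies (1), and hence (4). By (4), a message of posterior at least $\frac12$ is alone in its set. That set may be $S_0$, but on the BSC the two labels are interchangeable. So the proof of (2) covers this rule too.

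**Remark 3 (comparison of proofs).** The proof of Theorem A in [1] uses:

- a two-piece submartingale with two tuned parameters, verified separately for each pair of signs of $U_t$ and $U_{t+1}$;
- a four-case bound on its increments;
- Azuma's inequality, to show that the stopping time is finite;
- a variant of the optional stopping theorem.

Theorem B further requires a surrogate process, a generalized Markov chain with fallbacks, and the solution of its first-passage equations. The proof in [5] bounds communication, confirmation and recovery times separately, using overshoot and ruin estimates.

None of these is needed here, and the sign of $U$ is never examined. Although $g$ has two pieces, the only term whose gain we compute never leaves the first piece. In addition, the two parts of (F3), which take two appendices in [1], come from one integral.

**Remark 4 (credit).** Inequality (4) and the bound on $\Delta U$ are the extrinsic-probability argument of [2, 3], extended to asymmetric channels in [1] and reproved above. The gain of $\log\rho_\theta$ is the expected drop in posterior entropy, a measure of progress used in [7]. The accumulated shortfall from capacity also appears in Yavas's converse [6], where it is bounded from below. To my knowledge, Lemma 1, its use in Lemma 2, and the bound (2) are new.

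**Remark 5 (scope).** Like Theorems A and B, the bound (2) concerns the blocklength averaged over the uniform message. The argument in [1] also bounds it for each fixed message, which ours does not. I do not claim that (2) improves the later bounds of [4, 5] for symmetric channels.
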